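\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\MH}{\mathrm{MH}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{Recovering Riemannian manifolds from magnitude cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hepworth proved that a metric space whose nonzero distances are bounded away from zero is determined by its magnitude cohomology ring. Here we extend this recovery theorem to all closed Riemannian manifolds whose fundamental group is not virtually cyclic. These include every aspherical manifold of dimension at least two, and every surface except the sphere and the projective plane. The metric is an arbitrary smooth one, and every isomorphism between the rings of two such manifolds induces an isometry. The geometric result behind this is that a bijection which preserves the number of shortest paths between any two points, and their length whenever there is more than one, is an isometry. No continuity is assumed.
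\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The magnitude cohomology ring $\MH^\ast_\ast(X)$ of a metric space was defined by Hepworth~\cite{Hepworth}. His \emph{recovery theorem} says that an extended quasi-metric space satisfying
\begin{equation}\label{discrete}
	\inf\{d(x,y)\mid x\neq y\}>0
\end{equation}
is determined, among such spaces, by this bigraded ring. His proof reads the metric from $\MH^1_\ast(X)$, a group which vanishes for every geodesic space. We show that the conclusion nevertheless holds for closed Riemannian manifolds, under a condition on the fundamental group and no condition on the metric.

\subsection{Background and motivation}
Magnitude homology is due to Hepworth and Willerton~\cite{HW} for graphs and to Leinster and Shulman~\cite{LS} for metric spaces. Several results describe what it retains when~\eqref{discrete} fails.
\begin{itemize}
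	\item It vanishes in positive degrees for convex subsets of Euclidean space, by work of Kaneta and Yoshinaga~\cite{KY} and Jubin~\cite{Jubin}. Hepworth deduced that \eqref{discrete} cannot simply be dropped.
	\item Do\~na Mateo and Leinster~\cite{DL} classified closed Euclidean sets up to magnitude homology equivalence. There the isomorphisms are required to come from short maps.
	\item Gomi~\cite{Gomi} computed the magnitude homology of a complete Riemannian manifold in terms of the pairs of points joined by several shortest paths.
\end{itemize}
Gomi's computation and Hepworth's use of idempotents are our starting point. They show that the ring of a closed manifold $M$ records the underlying \emph{set} of $M$, the pairs joined by several shortest paths, and the number and length of those paths. This list includes no topology, and no distance below the injectivity radius.

The problem of recovering $M$ from such data has two relatives. One is the Beckman--Quarles theorem~\cite{BQ}, with its Riemannian versions due to Mainkar and Schmidt~\cite{MS}, where a map with no assumed regularity preserves some distances. The other is the recovery of a metric from boundary distances~\cite{PU} or from distance differences~\cite{LSak,Ivanov}, where the data are given on a known manifold.

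\subsection{Riemannian manifolds}
Our main result is Theorem~\ref{theorem-recovery}. It says that the magnitude cohomology ring is a complete isometry invariant of closed Riemannian manifolds whose fundamental group is not virtually cyclic. (Finite groups count as virtually cyclic.) When two manifolds of equal dimension are compared, only one of them need satisfy the hypothesis.

The proof uses \emph{corners}, which are certain points where three Dirichlet domains meet in the universal cover. We first show that the bijection induced by a ring isomorphism is smooth near a corner. The difference of the two distance functions then satisfies a hyperbolic equation in a wedge and vanishes on its boundary, and this forces the metrics to agree. For a general smooth metric, geodesics may focus where three domains meet, and then this argument breaks down. The last step, which uses the fundamental group, finds a corner where they do not.

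We do not settle the case of virtually cyclic fundamental group. See Example~\ref{example-spheres} and Remark~\ref{remark-final}.

\subsection{Organisation of the paper}
Section~\ref{section-cut} translates the ring into geometry, and section~\ref{section-recovery} states the recovery theorem and its consequences. Corners are introduced in section~\ref{section-corners}. Smoothness near a corner is proved in section~\ref{section-smooth}, and rigidity in section~\ref{section-rigid}. In section~\ref{section-lines} we find a suitable corner and complete the proof.

\section{Magnitude cohomology and cut loci}\label{section-cut}

In this section we extract geometric data from the ring, and we collect the facts about cut loci that we need. Throughout, $M$ and $M'$ are closed connected manifolds of dimensions $n$ and $n'$, with $C^\infty$ Riemannian metrics $g$ and $g'$. Primes indicate objects belonging to $M'$.

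A \emph{segment} is a minimising geodesic of unit speed. We write $N(x,y)\in\{1,2,\ldots,\infty\}$ for the number of segments from $x$ to $y$, and $\Xi(x,y)\subset S_xM$ for the set of their initial vectors. We put $C(x)=\{y\mid N(x,y)\geqslant2\}$.

\begin{definition}[Cut equivalences]
A \emph{cut equivalence} is a bijection $f\colon M\to M'$ such that $N'(fx,fy)=N(x,y)$ for all $x,y$, and $d'(fx,fy)=d(x,y)$ whenever $N(x,y)\geqslant2$.
\end{definition}

Recall that the magnitude chains in bidegree $(k,\ell)$ are generated by the tuples $(x_0,\ldots,x_k)$ with $x_{i-1}\neq x_i$ and $\sum d(x_{i-1},x_i)=\ell$. The differential is the alternating sum of the deletions that preserve $\ell$. The groups $\MH^k_\ell$ are the cohomology of the $\Z$-dual complex, and the product of two cochains evaluates the first on an initial part of a tuple and the second on the matching final part.

\begin{proposition}\label{proposition-data}
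An isomorphism of bigraded rings $\MH^\ast_\ast(M)\cong\MH^\ast_\ast(M')$, or of their quotients by the elements of degree $k\geqslant3$, induces a cut equivalence $M\to M'$.
\end{proposition}

\begin{proof}
As in~\cite[Section~3]{Hepworth}, the primitive idempotents of $\MH^0_0(M)=\Z^M$ are the indicator functions $e_x$ of the points, so we obtain a bijection. The group $e_x\MH^2_\ell(M)e_y$ is computed from the tuples that begin at $x$ and end at $y$. Their homology vanishes in degree $1$, since $M$ is geodesic~\cite{LS}. By Gomi~\cite{Gomi}, their homology in degree $2$ vanishes unless $\ell=d(x,y)$, when it is free abelian on all but one of the segments from $x$ to $y$. So by universal coefficients $e_x\MH^2_\ell(M)e_y$ vanishes for $\ell\neq d(x,y)$. For $\ell=d(x,y)$ it is $\Z^{N(x,y)-1}$ if $N(x,y)$ is finite, and is not finitely generated otherwise.
\end{proof}

For $v\in SM$ let $c(v)$ be the cut time, let $q(v)=\exp(c(v)v)$ be the cut point, and let $\iota v$ be the unit vector at $q(v)$ pointing back along the geodesic. Then $c$ is continuous and $\iota$ is a continuous involution. The cut locus of $x$ is $\Cut(x)=q(S_xM)$.

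A segment from $x$ to $y$ has \emph{end vectors} $\xi\in\Xi(x,y)$ and $\eta\in\Xi(y,x)$, which we also regard as covectors. It provides a smooth upper support function for $d$ at $(x,y)$ with differential $-(\xi,\eta)$, and with locally uniform $C^2$ bounds. Thus $d$ is locally semiconcave off the diagonal, and its directional derivative is the minimum of these differentials. We refer to~\cite{CS} for semiconcave functions and to~\cite{Federer} for Lipschitz maps and the Hausdorff measures $\Ha^k$.

\begin{definition}[Regular pairs]
A pair $(x,y)$ is \emph{regular} if it is joined by exactly two segments and is conjugate along neither. We write $R$ for the set of regular pairs, and $R(x)=\{y\mid(x,y)\in R\}$.
\end{definition}

Near a regular pair, $d$ is the minimum of two smooth functions and $R$ is the hypersurface on which they agree. Its conormal is the difference $(\xi_2-\xi_1,\eta_2-\eta_1)$ of the end vectors. So both projections $R\to M$ are submersions, and $R(x)$ is a hypersurface, relatively open in $\Cut(x)$. The two segments are transverse to it, so $y\mapsto\xi_i$ is a local diffeomorphism from $R(x)$ to $S_xM$. Moreover
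\begin{equation}\label{null}
	\Ha^{n-1}(\Cut(x)\setminus R(x))=0,
\end{equation}
since this set has Hausdorff dimension at most $n-2$; see~\cite{IT,AG}.

The next lemma is a special case of a construction of Cannarsa, Cheng and Fathi~\cite{CCF}.

\begin{lemma}\label{lemma-push}
For small $t>0$ there is a continuous map $\Cut(x)\to C(x)$ moving each point by at most $2t$. Consequently $q^{-1}(C(x))\cap S_xM$ is dense in $S_xM$.
\end{lemma}

\begin{proof}
For $y\in\Cut(x)$, any maximum of $z\mapsto d(x,z)-d(y,z)^2/2t$ lies within $2t$ of $y$, where the function is strictly concave. So the maximum point $z$ is unique and depends continuously on $y$. If $d(x,\cdot)$ were differentiable at $z$, comparing gradients would show that the segment from $x$ to $z$ passes through $y$ at distance $t$ from its end. That is impossible, so $z\in C(x)$. Finally, if $y\notin C(x)$ then the segments from $x$ to $z$ converge to the segment from $x$ to $y$ as $t\to0$.
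\end{proof}

\begin{lemma}\label{lemma-variation}
Suppose that $n'=n$. Let $(x,y)\in R$ and $p\in M'$. Let $\varphi$ be a map from a neighbourhood of $x$ in $R(y)$ to $M'$, with injective differential at $x$, such that $d'(\varphi(\cdot),p)=d(\cdot,y)$ on a set of density one at $x$. Then $\Xi'(\varphi x,p)$ lies in the affine line
\begin{equation}\label{line}
	\{\xi'\mid\langle\xi',d\varphi(w)\rangle=\langle\xi_1,w\rangle\text{ for all }w\in T_xR(y)\}.
\end{equation}
If $N'(\varphi x,p)\geqslant2$, then this line meets the unit sphere in two points $\xi'_\pm$, and
\begin{equation}\label{formula}
	p=\exp_{\varphi x}\bigl(d(x,y)\xi'_\pm\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The support function attached to $\xi'\in\Xi'(\varphi x,p)$ gives $\langle\xi',d\varphi(w)\rangle\leqslant\langle\xi_1,w\rangle$ for all $w\in T_xR(y)$. Replacing $w$ by $-w$ gives equality.
\end{proof}

\begin{corollary}\label{corollary-unique}
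If $p\in M$ and $d(\cdot,p)=d(\cdot,y)$ on a subset of $R(y)$ of positive measure, then $p=y$.
\end{corollary}

\begin{proof}
Apply the lemma at a density point with $\varphi$ the inclusion. The line~\eqref{line} meets the sphere in $\xi_1$ and $\xi_2$, and both lead to $y$.
\end{proof}

\section{The recovery theorem}\label{section-recovery}

In this section we state our main result and discuss its scope.

\begin{theorem}[Recovery theorem for manifolds]\label{theorem-recovery}
Let $M$ and $M'$ be closed connected Riemannian manifolds, with $\pi_1(M)$ not virtually cyclic. Suppose either that $\pi_1(M')$ is not virtually cyclic or that $\dim M'\leqslant\dim M$. Then every cut equivalence $M\to M'$ is an isometry. In particular, if $\MH^\ast_\ast(M)\cong\MH^\ast_\ast(M')$ as bigraded rings, or merely in degrees $k\leqslant2$, then $M$ and $M'$ are isometric.
\end{theorem}

A torsion-free virtually cyclic group is trivial or infinite cyclic, so the hypothesis holds in the following cases.

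\begin{corollary}
Let $M$ be a closed aspherical manifold of dimension at least two, for example a closed surface other than $S^2$ and $\R P^2$, or the product of such a manifold with any closed connected manifold. With any Riemannian metric, $M$ is determined by $\MH^\ast_\ast(M)$ among all closed connected Riemannian manifolds of its dimension.
\end{corollary}

A closed manifold of positive dimension has $\MH^1_\ast=0$ and $\MH^2_\ast\neq0$. If a space satisfying~\eqref{discrete} has $\MH^1_\ast=0$, then all its nonzero distances are infinite~\cite[Section~3]{Hepworth}, so that $\MH^2_\ast=0$. We may therefore combine our theorem with Hepworth's.

\begin{corollary}
The magnitude cohomology ring is a complete isometry invariant on the class consisting of all extended quasi-metric spaces satisfying~\eqref{discrete} and all closed connected Riemannian manifolds whose fundamental group is not virtually cyclic.
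\end{corollary}

Theorem~\ref{theorem-recovery} is false without a topological hypothesis.

\begin{example}[Spheres]\label{example-spheres}
On a unit sphere $C(x)=\{-x\}$. So every permutation of $S^n$ commuting with the antipodal map is a cut equivalence, including when $n=1$. So is every such bijection $S^m\to S^n$ with $m,n\geqslant2$. Since antipodal points are then joined by continuum many segments, the proof of Proposition~\ref{proposition-data} shows that the rings of $S^m$ and $S^n$ are isomorphic in degrees $k\leqslant2$.
\end{example}

The rest of the paper proves the theorem. From now on $n\geqslant2$.

\section{Corners}\label{section-corners}

In this section we study $M$ alone. Let $X$ be its universal cover, with distance $\rho$ and deck group $\Gamma$. We lift $c$, $\iota$, $d$ and $N$ to $X$ without changing notation. Put
\[
	\D=\{(x,\exp tv)\mid v\in S_xX,\ 0\leqslant t<c(v)\},\qquad
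	\sigma(x,y)=\min_{\alpha\neq1}\rho(\alpha x,y).
\]
Let $\Omega\subset SX$ be the open, $\iota$-invariant set of vectors whose geodesic continues to minimise in $X$ beyond time $c(v)$. We identify $v\in\Omega$ with the pair $(x,y)=(x,\exp c(v)v)$, and we write $(\xi_1,\eta_1)=(v,\iota v)$.

Near such a pair $\rho$ is smooth, and $(v,t)\mapsto(x,\exp tv)$ gives coordinates on $X\times X$. Since $y$ is a cut point in $M$ but is not conjugate along $v$, there is a second segment in $M$. Every such segment lifts to one from $\alpha x$ to $y$ with $\alpha\neq1$. So locally
\[
	\D=\{t<c(v)\}=\{\rho<\sigma\},\qquad\partial\D=\{t=c(v)\}=\{\rho=\sigma\}.
\]

To each of these other segments, with end vectors $(\xi,\eta)$, we attach its \emph{conormal}
\[
	\nu=(\xi-\xi_1,\eta-\eta_1).
\]
Three points of a sphere are never collinear. So two distinct conormals have linearly independent first components, and linearly independent second components.

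The segment provides an upper support function for $\sigma-\rho$ with differential $-\nu$. Its $t$-derivative $-|\eta-\eta_1|^2/2$ is locally bounded away from zero, so its zero set is the graph of an upper support function for $c$. Hence $c$ is locally semiconcave on $\Omega$, and each $\ker\nu$ is the graph of a supergradient. These supergradients are distinct, even on the fibre $S_xX$. Evaluating $\nu$ on $(\xi_1,0)$ and $(0,-\eta_1)$ shows that the supergradient takes the value
\begin{equation}\label{slide}
	\frac{|\xi-\xi_1|^2}{|\eta-\eta_1|^2}-1
\end{equation}
on the generator of the geodesic flow.

The vectors of $\Omega$ whose pair is regular form an open set, of full measure in each fibre of $\Omega$ by~\eqref{null}.

\begin{definition}[Labels and corners]
The \emph{label} of a regular vector in $\Omega$ is the unique $\alpha\neq1$ with $\rho(\alpha x,y)=\rho(x,y)$. For any $v\in\Omega$, let $\Lambda(v)$ be the set of labels that occur arbitrarily close to $v$. We call $v$, or its pair, a \emph{corner} if $\Lambda(v)$ has at least two elements.
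\end{definition}

The corners form a closed $\iota$-invariant subset of $\Omega$. The ends of a corner are joined in $M$ by three pairwise non-homotopic segments. Away from the corners there is a single locally constant label $\lambda(v)$, and
\begin{equation}\label{equivariance}
	\lambda(hv)=h\lambda(v)h^{-1}\quad(h\in\Gamma),\qquad\lambda(\iota v)=\lambda(v)^{-1}.
\end{equation}

\begin{lemma}\label{lemma-corner}
Let $V$ be a neighbourhood of a corner $(x_0,y_0)$.
\begin{enumerate}
	\item There are regular pairs $(x_0,y),(x_0,z)\in V\cap\Omega$ such that $R(y)$ and $R(z)$ are transverse at $x_0$.
	\item For all $x$ in some nonempty open set, the points $y$ for which $(x,y)$ is a corner in $V$ form a set of positive $\Ha^{n-2}$-measure.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The restriction of $c$ to $S_{x_0}X$ has two distinct supergradients at the corner. Its superdifferential is the convex hull of the limits of its gradients along any set of full measure. So the second segments of the regular vectors in this fibre have two distinct limits, whose conormals have independent first components.

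(2) Take a small neighbourhood of the corner that is the product of a ball in $X$ and a ball in the fibre. If each fibre contained only one label of regular vectors, that label would be a locally constant function of $x$, and hence constant. So some fibre contains two labels, and then so do all nearby fibres. In each of these the corners separate an $(n-1)$-ball, and so have positive $\Ha^{n-2}$-measure. The same holds for their endpoints $y$, because $v$ is a smooth function of $y$.
\end{proof}

\begin{lemma}\label{lemma-miss}
If $N=\infty$ at every corner, then the orbit of almost every $v\in SX$ under the geodesic flow contains no corner.
\end{lemma}

\begin{proof}
The semiconcave function $c$ is not differentiable at a corner, so the corners are covered by countably many Lipschitz hypersurfaces $H$; see~\cite[Chapter~4]{CS}. At almost every point of $H$ there is a tangent hyperplane along which $c$ is differentiable, and all supergradients agree on it.

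At a corner of this kind the conormals annihilate a common subspace of codimension two, and so span a plane. For $(a,b)$ in this plane, the equations $|\xi_1+a|=1$ and $|\eta_1+b|=1$ define two ellipses. They have infinitely many common points, so they coincide, and $|a|^2$ is proportional to $|b|^2$. Thus~\eqref{slide} is the same for all conormals. Two distinct supergradients therefore agree on the generator of the flow, which must then be tangent to $H$. By the area formula, the orbits of the corners in $H$ form a null set.
\end{proof}

\section{Smoothness near a corner}\label{section-smooth}

In this section $f\colon M\to M'$ is a cut equivalence, $n'\leqslant n$, and $M$ has a corner. Let $O\subset M$ be the open set of points near which $f$ is a local diffeomorphism.

\begin{proposition}\label{proposition-smooth}
We have $n'=n$, and $O$ contains both ends of every corner. If $\Gamma$ is not free, then $O=M$.
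\end{proposition}

We begin with a lower bound for small distances. For $v\in S_xM$ put
\[
	b(v)=\max\,\min\{\langle\xi,v\rangle,\langle\tilde\xi,v\rangle\},
\]
where $\xi,\tilde\xi$ range over the initial vectors of two non-homotopic segments from $x$ to a common point. The function $b$ is upper semicontinuous, and $1$-Lipschitz on each fibre.

\begin{lemma}\label{lemma-lower}
For each $a>0$ there is $\eps_0>0$ such that $d'(fx,f(\exp\eps v))\geqslant a\eps/2$ whenever $v\in S_xM$, $b(v)\geqslant a$ and $0<\eps<\eps_0$.
\end{lemma}

\begin{proof}
Put $\tilde x=\exp\eps v$. Join $\xi$ to $\tilde\xi$ by a path in the cap $\{\langle\cdot,v\rangle\geqslant a\}$. Its image under $q$ is a noncontractible loop, on which $d(x,\cdot)-d(\tilde x,\cdot)\geqslant a\eps-O(\eps^2)$ uniformly. By Lemma~\ref{lemma-push} we may move the loop into $C(x)$ while keeping this difference at least $a\eps/2$. The loop then meets $C(\tilde x)$, since otherwise we could contract it along the unique segments to $\tilde x$. At a meeting point $y$ we have
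\[
	d'(fx,f\tilde x)\geqslant d'(fx,fy)-d'(f\tilde x,fy)=d(x,y)-d(\tilde x,y)\geqslant a\eps/2.\qedhere
\]
\end{proof}

\begin{definition}[Expanding pairs]
A regular pair $(x,y)$ is \emph{expanding} if, in coordinates near $x$, there are $a>0$ and an open cone containing $T_xR(y)\setminus0$ such that $d'(fx_1,fx_2)\geqslant a|x_1-x_2|$ for all $x_1,x_2$ near $x$ whose difference lies in the cone.
\end{definition}

This is an open condition on $R$. Call a pair \emph{essential} if it is joined by two non-homotopic segments. Let $Q(x)$ be the set of points joined to $x$ by three pairwise non-homotopic segments, and let $U$ be the interior of $\{x\mid\Ha^{n-2}(Q(x))>0\}$.

\begin{lemma}\label{lemma-dense}
Expanding pairs are dense among the essential regular pairs $(x,y)$ with $x\in U$.
\end{lemma}

\begin{proof}
Call a line $\R v\subset T_xM$ \emph{bad} if $b(v)\leqslant0$ and $b(-v)\leqslant0$. Of three pairwise non-homotopic segments to a point of $Q(x)$, one must be orthogonal to any given bad line. If there were four bad lines, one of the three would be orthogonal to two of them. Then $Q(x)$ would lie in the image under $\exp_x$ of the radial graphs of $c$ in finitely many subspaces of dimension $n-2$, and so would be $\Ha^{n-2}$-null. Hence each $x\in U$ has at most three bad lines.

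A semicontinuous function is continuous on a residual set. Applying this to a countable dense set of directions, we see that for residually many $x$ the function $b$ is continuous at every point of $S_xM$. Perturb $(x,y)$ so that $x$ has this property, and then move $y$ in $R(x)$ so that $\xi_1$ is orthogonal to no bad line. A unit vector $v\in T_xR(y)$ satisfies $\langle\xi_1,v\rangle=\langle\xi_2,v\rangle$. Whether or not this number is zero, $\R v$ is not bad. Now apply Lemma~\ref{lemma-lower}, starting from $x_1$ or from $x_2$ as appropriate. Continuity and compactness make the constant uniform.
\end{proof}

We now improve the regularity of $f$ in stages. Some care is needed, as $f$ is not known to be measurable. We say that $f$ is \emph{almost Lipschitz} on a submanifold if the submanifold is the union of a null set and countably many arbitrary sets on which $f$ is Lipschitz. We say that $f$ is \emph{almost smooth} on it if $f$ agrees almost everywhere with a smooth map defined on an open subset of full measure. By Fubini's theorem, both properties pass to almost every arc parallel to a coordinate axis.

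\begin{lemma}\label{lemma-wall}
Let $(x,y)$ be expanding. Then $n'=n$. Moreover there is a neighbourhood $A$ of $x$ such that, for every $\tilde y$ near $y$, the map $f$ is almost Lipschitz on $S=R(\tilde y)\cap A$, and sends each dense subset of $S$ to a set whose closure has positive $\Ha^{n-1}$-measure.
\end{lemma}

\begin{proof}
For small $A$ the map $f^{-1}\colon f(S)\to S$ is Lipschitz. It extends to closures, which proves the last claim. Since $f(S)\subset\Cut'(f\tilde y)$, equation~\eqref{null} shows that $n'=n$, and that almost every point of $S$ maps into $R'(f\tilde y)$. Using coordinates on $S$, extend $f^{-1}$ to a Lipschitz map $\Psi\colon R'(f\tilde y)\to\R^{n-1}$. The points where $\Psi$ has no invertible differential have null image. The others are covered by countably many sets on which $\Psi$ is bi-Lipschitz~\cite[3.2.2, 3.2.3]{Federer}, and $f$ is Lipschitz on their preimages in $S$.
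\end{proof}

A \emph{comb} for a regular pair $(x,y)$ is a countable dense family of parallel arcs crossing a coordinate cylinder about $x$, transversely to $R(y)$.

\begin{lemma}\label{lemma-comb}
Suppose given a comb for an expanding pair $(x,y)$.
\begin{enumerate}
	\item If $f$ is almost Lipschitz on each arc, then it is almost Lipschitz near $y$.
	\item If $f$ is almost smooth on each arc, then there are nonempty open sets arbitrarily close to $y$ on which $f$ agrees almost everywhere with a smooth map.
\end{enumerate}
\end{lemma}

\begin{proof}
Shrink the cylinder. For $z$ near $y$, each arc $I$ meets $R(z)$ in one point $x_I(z)$, and $x_I$ is a submersion onto $I$. So for $z$ in a set $B_0$ of full measure near $y$, all the $x_I(z)$ avoid the exceptional null sets of their arcs.

Fix $z\in B_0$. By Lemma~\ref{lemma-wall} and~\eqref{null}, those points $fx_I(z)$ that lie in $R'(fz)$ are dense in a subset of $R'(fz)$ of positive measure. The segments from $fz$ to them therefore cannot all start in one hyperplane. Choose $n$ such points $p_i=fx_{I_i}(z)$ with linearly independent initial vectors. The inverse function theorem gives a smooth map $\Phi$ such that
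\[
	\tilde p_0=\Phi\bigl(\tilde p_1,\ldots,\tilde p_n,d'(\tilde p_0,\tilde p_1),\ldots,d'(\tilde p_0,\tilde p_n)\bigr)
\]
for all tuples $(\tilde p_0,\ldots,\tilde p_n)$ in a neighbourhood of $(fz,p_1,\ldots,p_n)$ that have $\tilde p_1,\ldots,\tilde p_n\in C'(\tilde p_0)$. Hence
\begin{equation}\label{trilateration}
	f\tilde z=\Phi\bigl((fx_{I_i}(\tilde z))_i,\ (d(\tilde z,x_{I_i}(\tilde z)))_i\bigr)
\end{equation}
whenever the tuple belonging to $\tilde z$ lies in that neighbourhood. Countably many such neighbourhoods suffice as $z$ varies. Partitioning $B_0$ according to the neighbourhood, the arcs $I_i$, and the Lipschitz pieces containing the $x_{I_i}(z)$, we obtain (1).

Part (2) follows from~\eqref{trilateration} once we know that $f|_{B_0}$ is continuous. Suppose that $z_k\to z$ in $B_0$ and $fz_k\to p$. Then $fx_I(z_k)\to fx_I(z)$, so $d'(p,fx_I(z))=d'(fz,fx_I(z))$ for every $I$. By Corollary~\ref{corollary-unique}, $p=fz$.
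\end{proof}

\begin{lemma}\label{lemma-differentiate}
Let $(z,x)$ be expanding, and let $f$ be almost Lipschitz near $z$ and near $x$. Then, for almost every $\tilde z$ near $z$, the map $f$ is almost smooth on the part of $R(\tilde z)$ in a fixed neighbourhood of $x$.
\end{lemma}

\begin{proof}
Let $Z_i$ and $A_j$ be disjoint Lipschitz pieces near $z$ and $x$, each mapped into a coordinate ball. Extend the restrictions of $f$ to Lipschitz maps $\varphi_i$ and $\chi_j$ on the two neighbourhoods. Almost every point of $Z_i$ is a point of outer density one at which $\varphi_i$ is differentiable. At such a point $d\varphi_i$ kills no vector of the cone.

The sets
\[
	E_{ij}=\{(\tilde z,\tilde x)\in R\mid d'(\varphi_i\tilde z,\chi_j\tilde x)=d(\tilde z,\tilde x)\}
\]
are relatively closed, so Fubini's theorem applies to them. For almost every $(\tilde z,\tilde x)\in E_{ij}$, the slice of $E_{ij}$ in $R(\tilde x)$ has density one at $\tilde z$. Also, almost every regular pair near $(z,x)$ lies in some $Z_i\times A_j$, and hence in $E_{ij}$. So for almost every $\tilde z$, formula~\eqref{formula} with $\varphi=\varphi_i$ gives $f\tilde x$ for almost every $\tilde x\in R(\tilde z)$. For fixed $\tilde z$, the right hand sides of that formula are smooth on the open set of $\tilde x$ for which~\eqref{line} meets the sphere twice. They agree almost everywhere, and so define a single smooth map.
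\end{proof}

\begin{lemma}\label{lemma-transfer}
Suppose that $n'=n$. Let $(x,y)\in R$, and let $F$ be a local diffeomorphism from a neighbourhood $A$ of $x$ to $M'$, with $Fx=fx$. Let $Y$ be the set of $\tilde y$ such that $f=F$ on a dense subset of $R(\tilde y)\cap A$. If $Y$ contains $y$ and is dense near $y$, then near $y$ the map $f|_Y$ extends to a local diffeomorphism. In particular, $x\in O$ implies $R(x)\subset O$.
\end{lemma}

\begin{proof}
For $\tilde y\in Y$ we have $d'(F(\cdot),f\tilde y)=d(\cdot,\tilde y)$ on $R(\tilde y)\cap A$, so Lemma~\ref{lemma-variation} applies with $\varphi=F$. The line~\eqref{line} meets the sphere twice at $(x,y)$, and hence at all nearby $(\tilde x,\tilde y)\in R$. Both right hand sides of~\eqref{formula} equal $f\tilde y$ when $\tilde y\in Y$ and $f\tilde x=F\tilde x$. By density they define a single smooth map $G$ of $\tilde y$ alone, which extends $f|_Y$.

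Let $(\xi'_\pm,\eta'_\pm)$ be the end vectors of the two geodesics in~\eqref{formula}. They join $F\tilde x$ to $G\tilde y$ and have length $d(\tilde x,\tilde y)$. The first variation formula along $R$ gives numbers $s_\pm$ with
\[
	(F^\ast\xi'_\pm,G^\ast\eta'_\pm)=(\xi_1,\eta_1)+s_\pm(\xi_2-\xi_1,\eta_2-\eta_1).
\]
As $dF$ is invertible, $s_+\neq s_-$, so the image of $G^\ast$ contains $\eta_1$. When $\tilde x$ moves in $R(y)$, the vector $\eta_1$ fills an open subset of $S_yM$. Hence $dG$ is invertible at $y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition-smooth}]
Let $(x_0,y_0)$ be a corner. Applying Lemma~\ref{lemma-corner}(2) at each end in turn, we find corners arbitrarily close to it with both ends in $U$. Lemma~\ref{lemma-corner}(1) then gives $x\in U$ near $x_0$, and $y,z\in U\cap R(x)$ near $y_0$, with $R(y)$ and $R(z)$ transverse at $x$. By Lemma~\ref{lemma-dense} we may perturb the triple so that $(x,y)$, $(x,z)$ and $(z,x)$ are expanding. In particular $n'=n$.

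As $\tilde y$ moves along a curve transverse to $R(x)$ at $y$, the hypersurfaces $R(\tilde y)$ foliate a neighbourhood of $x$. Choose coordinates in which they are level sets of the first coordinate, and the second axis is transverse to $R(z)$. Lemma~\ref{lemma-wall} then provides a comb for $(x,z)$ on whose arcs $f$ is almost Lipschitz. By Lemma~\ref{lemma-comb}(1), $f$ is almost Lipschitz near $z$. This in turn provides a comb for $(z,x)$, so $f$ is almost Lipschitz near $x$.

Now exchange the roles of $y$ and $z$, using a curve passing close to $z$ almost all of whose points satisfy Lemma~\ref{lemma-differentiate}. We obtain a comb for $(x,y)$ on whose arcs $f$ is almost smooth. By Lemma~\ref{lemma-comb}(2), $f$ agrees almost everywhere with a smooth map $F$ on an open set $B$ close to $y$. If $F$ had constant rank less than $n$ on an open set, Fubini's theorem would contradict the injectivity of $f$. So after shrinking $B$ we may assume that $F$ is a local diffeomorphism.

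Call $\tilde x$ \emph{typical} if $f=F$ almost everywhere on $R(\tilde x)\cap B$. For each $\tilde z$ near $z$, the pairs $(\tilde x,\tilde y)\in R$ near $(x,y)$ with $\tilde x\in R(\tilde z)$ project submersively to $\tilde y$, by transversality. So for \emph{every} such $\tilde z$, almost every point of $R(\tilde z)$ near $x$ is typical. Choose a typical $x_1\in R(z)$ such that $R(x_1)$ meets $B$. Lemma~\ref{lemma-transfer} gives a local diffeomorphism near $x_1$ that equals $f$ at typical points. A second application of that lemma gives $z\in O$. Thus $y_0$ lies in the closure of $O$, and by symmetry so does $x_0$.

Next we show that $x_0\in O$. By Lemma~\ref{lemma-corner}(1) there are two hypersurfaces $R(z_1)$, $R(z_2)$ that are transverse at $y_0$, and $R(x_0)$ accumulates at $y_0$. So for some $y_3\in R(x_0)$, and some $z_3$ near $z_1$ or $z_2$, the hypersurface $R(z_3)$ crosses $R(x_0)$ transversely at $y_3$. It then meets $R(\tilde x)$ for some $\tilde x\in O$ near $x_0$. Lemma~\ref{lemma-transfer} shows successively that the meeting point, $z_3$, $y_3$ and $x_0$ lie in $O$.

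Finally let $E(y)$ be the closed set of $x$ for which $(x,y)$ is essential. It separates every small ball about one of its points, because the homotopy class of a segment to $y$ is locally constant on its complement. By~\eqref{null}, $R(y)$ accumulates at every point of $E(y)$. Hence $x\in O$ implies $E(x)\subset O$.

If $x\in O$ and $z\notin O$, it follows that $E(x)$ and $E(z)$ are disjoint. Their complements are then two open sets covering $M$, and over each of them $X\to M$ is trivial. Form the graph whose vertices are the components of the two preimages in $X$, and whose edges are the components of their intersection. It is a tree, since $X$ is simply connected, and $\Gamma$ acts freely on it. So $\Gamma$ is free.
\end{proof}

\section{Rigidity at a corner}\label{section-rigid}

In this section we pass from smoothness to isometry, keeping the assumptions of section~\ref{section-smooth}. For $(x,y)\in\D$ there is a unique segment from $fx$ to $fy$. Near a corner it depends continuously on $(x,y)$, by Proposition~\ref{proposition-smooth}.

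\begin{definition}[Sharp corners]
A corner $p$ is \emph{sharp} if this segment converges as $(x,y)\to p$ within $\D$.
\end{definition}

A corner with $N<\infty$ is sharp. Indeed, $\D$ is locally the region below a continuous graph, so the set of limiting segments is connected, and it is finite because $f$ preserves $N$.

\begin{proposition}\label{proposition-rigid}
If there is a sharp corner, then $f$ is an isometry.
\end{proposition}

The proof rests on a uniqueness statement for the wave equation in a cone.

\begin{lemma}\label{lemma-cone}
Let $K$ be an open convex cone in $\R^m$ that is neither a half-space nor the whole space, and let $e,e'\in K$ be linearly independent. A homogeneous polynomial $H$ that vanishes on $\partial K$ and satisfies $\partial_e\partial_{e'}H=0$ is zero.
\end{lemma}

\begin{proof}
Take linear coordinates $(t,\tau,z)$ with $e=\partial_t$ and $e'=\partial_\tau$. Then $K=\{\tau>w(t,z)\}$ for a finite, convex, positively homogeneous function $w$. Putting $a=-w(1,0)$ and $b=w(-1,0)$, we have $0<a\leqslant b$. Write
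\[
	H=\sum A_i(z)t^i+\sum B_i(z)\tau^i
\]
with all terms homogeneous of the same degree. If $H\neq0$ then it depends on $\tau$, so there is a largest $k\geqslant1$ with $B_k\neq0$. We have
\begin{equation}\label{graph}
	\sum A_i(z)t^i=-\sum B_i(z)w(t,z)^i.
\end{equation}
Fix $z$ with $B_k(z)\neq0$, divide by $t^k$, and let $t\to\pm\infty$. The limits are finite, and they agree because the left hand side is a polynomial. Hence $a=b$.

It follows that $w(t,z)+at$ is bounded and convex in $t$, so it is a function $w_0(z)$. The coefficient of $t^{k-1}$ in~\eqref{graph} gives
\[
	A_{k-1}=-(-a)^{k-1}(kB_kw_0+B_{k-1}).
\]
Thus $w_0$ is a quotient of homogeneous polynomials whose degrees differ by one, and so it is odd. An odd convex function is linear, so $K$ is a half-space. This is a contradiction.
\end{proof}

\begin{lemma}\label{lemma-local}
If there is a sharp corner, then $f$ is a local isometry on a nonempty open set.
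\end{lemma}

\begin{proof}
Let $p=(x_0,y_0)$ be the corner and $\gamma'$ the limiting segment. Use $f$ to identify neighbourhoods of $x_0$ and $y_0$ with their images, and choose coordinates on each. The function $u=\rho-d'$ is semiconvex near $p$ and vanishes on $\partial\D$. Put
\[
	K=\{w\mid\nu(w)<0\text{ for every conormal }\nu\text{ at }p\}.
\]
This open convex cone contains $e=(\xi_1,0)$, and it is not a half-space because there are two independent conormals. The directional derivative of $\sigma-\rho$ at $p$ is $-\max_\nu\nu(w)$. So for small $s>0$ the point $p+sw$ lies in $\D$ if $w\in K$, and outside $\overline\D$ if $w\notin\overline K$. If $w\in\partial K$, then $\partial\D$ contains points $p+sw+o(s)$.

We first show that the ends of $\gamma'$ are not conjugate. As we approach $p$ within $\D$, the differential of $u$ tends to the subgradient $\mu$ given by $\gamma'$. By semiconvexity $u(p+w)=\mu(w)+o(|w|)$ for $p+w\in\overline\D$. So $\mu$ vanishes on $\partial K$, and hence $\mu=0$. Choose $\zeta$ with $\pm\zeta\notin\overline K$. For $w\in K$, the line through $p+sw$ in the direction $\zeta$ meets $\partial\D$ on both sides within distance $O(s)$. Semiconvexity therefore gives
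\begin{equation}\label{quadratic}
	u(p+sw)\leqslant O(s^2).
\end{equation}
On the other hand, let $Y$ be a vector field along $\gamma'$ with end values $w$, and let $\mathcal I$ be the index form. Since $\mu=0$, the second variation formula gives
\[
	\liminf_{s\to0}\frac{2u(p+sw)}{s^2}\geqslant-\mathcal I(Y,Y)-\mathrm{const},
\]
with a constant independent of $Y$. Suppose that $J$ is a nonzero Jacobi field vanishing at both ends. Then $\mathcal I(J,J)=0$, while $\mathcal I(Y,J)$ is a nonzero linear function of $w$. Choosing $w\in K$ outside its kernel and adding multiples of $J$ to $Y$, we contradict~\eqref{quadratic}.

The lengths of the $g'$-geodesics near $\gamma'$ therefore define a smooth function $\rho'$ near $p$. It equals $d'$ on $\D$, and so it equals $\rho$ on $\partial\D$.

Let $\eta'$ be the end vector of $\gamma'$ at $y_0$. We claim that $e'=(0,\eta')$ lies in $K$. The $g'$-geodesics near $\gamma'$ give coordinates $(v',t)$ near $p$. In a small box, the set $\{t<c'(v')\}$ is connected and meets $\D$. It misses $\partial\D$, where $N'\geqslant2$, so it lies in $\D$. Since $\gamma'$ is isolated among the segments with its endpoints, the first variation formula shows that this set contains $p+sw$ for $w$ near $e'$ and small $s>0$. So $e'$ is interior to $\overline K$, which proves the claim.

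Differentiate $|\partial_x\rho|_g=1$ with respect to $y$, and $|\partial_y\rho'|_{g'}=1$ with respect to $x$. This shows that the mixed Hessian of $\rho$ kills $\nabla_x\rho$, and that of $\rho'$ kills $\nabla'_y\rho'$. Hence
\[
	\partial_x\partial_y(\rho-\rho')\,(\nabla_x\rho,\nabla'_y\rho')=0.
\]
At $p$ these two vectors are $-e$ and $-e'$. The lowest nonzero term $H$ in the Taylor series of $\rho-\rho'$ would thus satisfy $\partial_e\partial_{e'}H=0$ and vanish on $\partial K$. By Lemma~\ref{lemma-cone} there is no such term.

It follows that $|\partial_x\rho(x_0,y)|^2_{g'}-1$ vanishes to infinite order at $y=y_0$. The map $y\mapsto\partial_x\rho(x_0,y)$ is a submersion to the $g$-unit sphere, on which $|\cdot|^2_{g'}$ is analytic. So $g=g'$ at $x_0$. All corners near $p$ are sharp, because $d'=\rho'$ on $\D$, so the same conclusion holds for them. Lemma~\ref{lemma-corner}(2) completes the proof.
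\end{proof}

The maximisation in the next proof follows Albano and Cannarsa's method for propagating singularities~\cite{AC}.

\begin{lemma}\label{lemma-spread}
If $f$ is a local isometry near $x_0$, then it is a local isometry near every point of $\Cut(x_0)$.
\end{lemma}

\begin{proof}
Identify a small ball $A$ about $x_0$ with its image. We first show that $\Xi(x,y)\subset\Xi'(x,fy)$ for $x\in A$ and $y\in C(x)$. Let $P$ be the convex hull of $\Xi'(x,fy)$, with support function $h(w)=\max_{\zeta\in P}\langle\zeta,w\rangle$. Suppose that $\xi\in\Xi(x,y)$ is not in $\Xi'(x,fy)$, and hence not in $P$.

Since $N'\geqslant2$, there is $m\in P$ with $|m|<1$. Choose $a\notin P$ between $m$ and $\xi$, so close to $P$ that its nearest point $a_0\in P$ has $|a_0|<1$. Put $w=a-a_0$. Then $\langle m,w\rangle\leqslant h(w)<\langle a,w\rangle$, and so $h(w)<\langle\xi,w\rangle$. The function $-h(z)+\langle a,z\rangle-|z|^2/2$ has its unique maximum at $w$. So, in normal coordinates at $x$, a maximum point $z_t$ of
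\[
	d'(z,fy)+\langle a,z\rangle-|z|^2/2t
\]
satisfies $z_t=tw+o(t)$. If $d'(\cdot,fy)$ were differentiable at $z_t$, its gradient would be $-a_0+o(1)$, which is too short. So $z_t\in C'(fy)$, and $d(z_t,y)=d'(z_t,fy)$. This contradicts
\[
	d(z_t,y)-d'(z_t,fy)\leqslant t\bigl(h(w)-\langle\xi,w\rangle\bigr)+o(t)<0.
\]

Thus for $v\in S_xM$ with $x\in A$ and $y=q(v)\in C(x)$, the geodesic of $M'$ with initial vector $v$ is a segment on $[0,c(v)]$ ending at $fy$. By Lemma~\ref{lemma-push}, applied at $y$, every $v\in SA$ is a limit of such vectors with the same cut point. So the statement holds for all $v\in SA$.

The pairs $(x,y)=(\exp sv,q(v))$, with $v$ based near $x_0$ and $s>0$ small, form an open set. On it $d(x,y)=d'(x,fy)$, both distance functions are smooth, and $fy=\exp'_x(\exp_x^{-1}y)$. Fixing $x$ shows that $f$ is smooth near $y$. Differentiating in $y$ and varying $x$ shows that all covectors in an open subset of the unit sphere are images of unit covectors under $f^\ast$. So $df$ is an isometry.
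\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition-rigid}]
By Lemma~\ref{lemma-local}, $f$ is a local isometry near some $x$. For any $z$, the space $M\setminus\{z\}$ deformation retracts onto $\Cut(z)$. Since $\Gamma\neq1$ and $n\geqslant2$, the set $\Cut(z)$ contains a loop that is not contractible in $M$, and this loop must meet $\Cut(x)$. Two applications of Lemma~\ref{lemma-spread} show that $f$ is a local isometry near $z$. Being bijective, it is an isometry.
\end{proof}

\section{Lines in the universal cover}\label{section-lines}

In this section we produce a sharp corner. A \emph{line} is a geodesic that minimises on all of $\R$. Let $\Li\subset SX$ be the set of vectors tangent to lines. It is contained in $\Omega$ and is compact modulo $\Gamma$.

\begin{proposition}\label{proposition-line}
Suppose that $\Gamma$ is not virtually cyclic and that no corner has $N<\infty$. Then $\Gamma$ is not free, and there is a line all of whose tangent vectors are corners.
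\end{proposition}

The straightening argument in the proof is modelled on the chain transitivity of Ma\~n\'e sets~\cite{CDI}.

\begin{proof}
\emph{Labels are constant along lines.}
Let $v\in\Li$ and $\alpha\in\Lambda(v)$. By Lemma~\ref{lemma-miss}, $v$ is a limit of regular vectors with label $\alpha$ whose orbits contain no corner. On any bounded time interval these orbits eventually lie in $\Omega$, and so keep their label. Thus $\Lambda$ is constant along each line.

In particular, some $\alpha\neq1$ moves all points of a given line by at most $2\diam M$. The line therefore stays within bounded distance of an orbit of the centraliser $Z_\Gamma(\alpha)$. If $\Gamma$ were free, these centralisers would be cyclic, and lines would reach only countably many ends of $X$. But $X$ would have uncountably many ends, and any two ends are joined by a line. So $\Gamma$ is not free.

It remains to show that $\Li$ contains a corner. Suppose that it does not, so that each line has a single label.

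\emph{Labels give shortcuts.}
Let a line have label $\alpha$, and let $x_0,x_1,\ldots$ be points on it, each the cut point in $M$ of the one before. The segment from $\alpha x_i$ to $x_{i+1}$ has length $\rho(x_i,x_{i+1})$ and does not continue along the line. So $\rho(\alpha x_i,x_{i+2})<\rho(x_i,x_{i+2})$. Translating by powers of $\alpha$ and adding, we get
\[
	\rho(\alpha^kx_0,x_{2k})<\rho(x_0,x_{2k})\qquad(k\geqslant1).
\]
Hence, if $A\subset\Gamma$ is a normal subgroup and the line projects to a line of $X/A$, then no positive power of $\alpha$ lies in $A$. In particular $\alpha$ has infinite order.

\emph{Labels of long segments.}
The \emph{defect} of a path in $X$ is its length minus the distance between its ends. Fix $r>0$ below the injectivity radius. By compactness there are $L>r$ and $\eps>0$ with the following property. If a unit speed path $P$ has defect at most $\eps$ on $[t-L,t+L]$, then the direction from $P(t)$ to $P(t+r)$ is so close to $\Li$ that it lies in $\Omega$ and is not a corner. Its label is constant on any interval of such times $t$.

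In particular every segment of length at least $2L$ has a label. By compactness again, for a given $A$, the label of a sufficiently long segment that minimises in $X/A$ has no positive power in $A$.

We claim that two segments have the same label if their concatenation has defect $\Delta$ and each is longer than $L(4\Delta/\eps+2)$. As long as some subpath of length $2L$ has defect greater than $\eps$, replace it by a segment. This stops after $j\leqslant\Delta/\eps$ steps. What survives of either original segment consists of at most $j+1$ intervals, of total length greater than $2L(j+1)$. So an interval of length $2L$ survives from each. The label is constant along the final path, and this proves the claim.

\emph{The group is virtually abelian.}
Fix $o\in X$, and let $F$ be the finite set of elements that move $o$ by at most $2L+2\diam M$. Suppose that a long segment from $o$ to $ho$ has label $\alpha$. Reading the label at distance $L$ from each end shows that $\alpha$ and $h^{-1}\alpha h$ lie in $F$. So $h$ lies in one of finitely many cosets of $Z_\Gamma(\alpha)$.

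For each $\alpha\in F$ that has a positive power whose centraliser has finite index, choose one such power. Let $\Gamma_0$ be a normal subgroup of finite index centralising all the chosen powers, and let $A$ be its centre. Then each of these $\alpha$ has a positive power in $A$.

Suppose that $\Gamma/A$ is infinite. In each coset choose $h$ with $\rho(o,ho)$ least, so that a segment from $o$ to $ho$ minimises in $X/A$. We see that $\Gamma/A$ is covered by a finite set together with finitely many cosets of the groups $Z_\Gamma(\alpha)A/A$, where $\alpha\in F$ has no positive power in $A$. By Neumann's lemma~\cite{Neumann}, when a group is covered by finitely many cosets, one of the subgroups has finite index. So some such $Z_\Gamma(\alpha)A$ has finite index. But it centralises any power of $\alpha$ lying in $\Gamma_0$, so $\alpha$ has a positive power in $A$ after all. This contradiction shows that $A$ has finite index.

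\emph{The rank is at most one.}
We now have a normal subgroup $T\cong\Z^k$ of finite index $m$, and $k\geqslant2$ by hypothesis. There is a norm on $T\otimes\R$, the stable norm, such that $\rho(o,ho)=\|h\|+o(\|h\|)$ for $h\in T$; see~\cite{Burago}.

Let $h,\tilde h\in T$ be large and either equal or adjacent in $\Z^k$. Take segments from $o$ to $ho$ and to $\tilde ho$, with labels $\alpha$ and $\tilde\alpha$. The first segment, followed by the $h$-translate of the second, has defect $o(\|h\|)$. The claim above and~\eqref{equivariance} give $\alpha=h\tilde\alpha h^{-1}$, and so $\alpha^m=\tilde\alpha^m$. The complement of a large cube in $\Z^k$ is connected, so $\alpha^m$ is independent of the large element $h$ and of the segment. But reversing the first segment and translating by $h^{-1}$ gives a segment from $o$ to $h^{-1}o$ with label $h^{-1}\alpha^{-1}h$. Hence $\alpha^m=\alpha^{-m}$. This is impossible, because $\alpha$ has infinite order.
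\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-recovery}]
By Proposition~\ref{proposition-data} it is enough to treat a cut equivalence $f$. Exchanging $M$ and $M'$ if necessary, we may assume that $n'\leqslant n$. If some corner has $N<\infty$, then it is sharp and Proposition~\ref{proposition-rigid} applies. Otherwise Propositions~\ref{proposition-line} and~\ref{proposition-smooth} show that $f$ is a diffeomorphism, and that there is a line of corners.

Use $f$ to regard $g'$ as a metric on $M$, and let $\rho'$ be its distance on $X$. By Lemma~\ref{lemma-push} the two metrics have the same cut loci, and $d=d'$ on cut pairs. They also have the same set $\D$, since this is the component containing the diagonal in the complement of the lifted cut pairs. On $\partial\D$ we have $\rho=d=d'=\rho'$. Dividing a $g$-segment of $X$ at successive cut points, we obtain
\[
	\rho'\leqslant\rho+\diam M',\qquad\text{and symmetrically}\qquad\rho\leqslant\rho'+\diam M.
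\]

Let $x_0,x_1,\ldots$ be successive cut points along the line of corners. Then
\[
	\sum_{i<k}\bigl(\rho'(x_{2i},x_{2i+1})+\rho'(x_{2i+1},x_{2i+2})-\rho'(x_{2i},x_{2i+2})\bigr)
	\leqslant\rho(x_0,x_{2k})-\rho'(x_0,x_{2k}).
\]
The right hand side is bounded and the summands are nonnegative, so they tend to zero. Translating by $\Gamma$ and passing to a limit, we obtain a corner $(x,y)\in\Li$ and a point $z\neq y$ with $\rho'(x,y)+\rho'(y,z)=\rho'(x,z)$. Hence there is just one $g'$-segment from $x$ to $y$ in $X$. The $g'$-segments of nearby pairs in $\D$ converge to it, so the corner is sharp. By Proposition~\ref{proposition-rigid}, $f$ is an isometry.
\end{proof}

\begin{remark}[Virtually cyclic fundamental groups]\label{remark-final}
The hypothesis on $\Gamma$ served only to find a sharp corner. So if $M$ has a corner with $N<\infty$, then any cut equivalence $M\to M'$ with $n'\leqslant n$ is an isometry. This applies to every spherical space form $S^n/\Gamma$ with $n\geqslant2$ and $|\Gamma|\geqslant3$. There $\Omega=SX$ and $N$ is finite, and a Dirichlet domain has at least two facets.

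We do not know whether the theorem holds for every closed manifold that is not homeomorphic to a sphere. Nor do we exclude that a manifold covered by the theorem shares its ring with one of larger dimension whose fundamental group is virtually cyclic.
\end{remark}

\end{document}
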